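\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\newcommand{\tb}{\bar t}
\newcommand{\Pb}{\overline{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title[A counterexample to the $t_3,\bar t_4$ conjecture]
{Markov traces in characteristic two and a counterexample to the
$t_3,\bar t_4$ moves conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Przytycki conjectured that every oriented link can be reduced to a trivial
link by $t_3$ and $\bar t_4$ moves. We show that the $(4,12)$ torus link with
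one component reversed is a counterexample, and that infinitely many
equivalence classes contain no link with a split trivial component. We also
determine all pairs of moves $t_m,\bar t_{2k}$ which trivialize every link.
The method is to reduce a Markov trace on a tower of cubic Hecke algebras
modulo an obstruction ideal, which is allowed to depend on the homology of the
threefold branched cover.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}

All links are oriented, nonempty, and taken up to isotopy in $S^3$. A
\emph{$t_m$ move} inserts or deletes $m$ consecutive half twists on two strands
with parallel orientations. A \emph{$\tb_{2k}$ move} inserts or deletes $2k$
consecutive half twists on two strands with opposite orientations. When
orientations are ignored, one speaks of an $m$-move.

Which of these moves are unknotting operations is an old question; see
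Problem 1.59 of \cite{Kir}. It is the first test for a system of skein
relations, since a relation which deforms a move can be expected to compute an
invariant recursively only if the move simplifies every link. The
Montesinos--Nakanishi conjecture asserted that $3$-moves do so. It was
disproved by M.~D\c abkowski and J.~Przytycki \cite{DP1} by means of Burnside
groups, which also settled several related questions \cite{DP2}. A recent
account is given in \cite{Prz3}. The conjecture has the following oriented
companion.

\begin{conjecture}[Przytycki \cite{Prz1,Prz2}]\label{conj}
Every oriented link can be transformed into a trivial link by $t_3$ and $\tb_4$
moves.
\end{conjecture}

Przytycki proved this in \cite{Prz2} for links with a matched diagram, that
is, a diagram made of antiparallel clasps. S.~Duzhin and M.~Shkolnikov
\cite{DS} later found knots without such a diagram. The $n$-th Burnside group
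is an invariant of $n$-moves, and so it does not apply when three and four half
twists are both allowed. To our knowledge the conjecture has remained open.

Let $P$ be the HOMFLY polynomial, normalized by
\[
aP(L_+)-a^{-1}P(L_-)=zP(L_0),\qquad P(\text{unknot})=1 .
\]
Adding a split unknot $O$ multiplies $P$ by $\delta=(a-a^{-1})/z$. Both moves
preserve the value of $P$ at $a=z=i$ up to sign. By a theorem of
W.~B.~R.~Lickorish and K.~Millett \cite{LM}, this value is
\begin{equation}\label{LM}
P(L)(i,i)=\pm 2^{d(L)},\qquad
d(L)=\tfrac12\dim_{\F_2}H_1(\Sigma_3(L);\F_2),
\end{equation}
where $\Sigma_3(L)$ is the threefold cyclic branched cover. The trivial link
with $c$ components has $d=c-1$. Thus Conjecture \ref{conj} says that $d$ is a
complete invariant of the two moves.

\subsection{The main result}

Let $\nu(L)$ be the largest integer $j$ such that $(a^2-1)^j$ divides the
reduction of $P(L)(a,1)$ in $\F_2[a^{\pm1}]$. Put
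\[
\kappa(L)=\begin{cases}1&\text{if } d(L)\ge3 \text{ and }\nu(L)=2,\\
0&\text{otherwise.}\end{cases}
\]
Let $\Lambda$ be the closure of the $4$-braid $(\sigma_1\sigma_2\sigma_3)^{12}$,
with the orientation of the last component reversed.

\begin{theorem}\label{main}
The function $\kappa$ is invariant under $t_3$ and $\tb_4$ moves. It vanishes
on all trivial links, and $\kappa(\Lambda)=1$. Hence Conjecture \ref{conj} is
false.
\end{theorem}

The conjecture cannot be repaired by allowing finitely many exceptions.

\begin{theorem}\label{inf}
There are infinitely many $t_3,\tb_4$-equivalence classes which contain no link
of the form $L\sqcup O$. Each of them contains a knot.
\end{theorem}

The same method answers the question for every pair of twist moves.

\begin{theorem}\label{pairs}
Let $m,k\ge1$. Every oriented link can be transformed into a trivial link by
$t_m$ and $\tb_{2k}$ moves if and only if $m\le2$ or $k=1$.
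\end{theorem}

Many cases of Theorem \ref{pairs} can be obtained from the evaluations in
\cite{Prz1} or from \cite{DP1,DP2}. The essential new case is $(m,k)=(3,2)$.

\subsection{A consequence for skein relations}

Write $L_j$ for the link obtained by inserting $j$ half twists on two parallel
strands. Write $\bar L_{2j}$ for the link obtained by inserting $2j$ half twists
on two antiparallel strands, and $L_\infty$ for the link obtained by
reconnecting these two strands compatibly with the orientations. Let
$\mathcal S$ be the module spanned by all links over
$\Z[b_0^{\pm1},b_1,b_2,b_3^{\pm1},c_0^{\pm1},c_1,c_2^{\pm1},c_\infty]$, modulo
the relations
\[
b_0L_0+b_1L_1+b_2L_2+b_3L_3=0,\qquad
c_0\bar L_0+c_1\bar L_2+c_2\bar L_4+c_\infty L_\infty=0 .
\]

\begin{corollary}\label{skein}
The module $\mathcal S$ is not spanned by the trivial links. It is not even
finitely generated over the ring obtained by adjoining the operator
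$L\mapsto L\sqcup O$ to the coefficients.
\end{corollary}

\subsection{Comments}

The number $\nu$ is not itself an invariant of the moves. One $\tb_4$ move
takes the figure-eight knot, with $\nu=2$, to a trefoil, with $\nu=1$. The
condition $d\ge3$ in the definition of $\kappa$ is what removes this ambiguity.

Our proof compares the order of vanishing of a link polynomial with a
homological nullity. M.~Eisermann \cite{Eis} made a comparison of this kind for
the Jones polynomial of ribbon links. The effect of twist moves on $P$ and on
colorings, recalled in section 2, is essentially contained in \cite{Prz1}.

The proof of Theorem \ref{inf} does not exhibit the classes explicitly. We do
not know whether $\Lambda\sqcup O$ is equivalent to a trivial link. Our results
say nothing about Nakanishi's $4$-move conjecture for knots.

\subsection{Cubic Hecke algebras}

The cubic Hecke algebra $H(Q,n)$ is the quotient of the group algebra of the
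braid group $B_n$ by the relations $Q(\sigma_i)=0$, where $Q$ has degree three.
For $Q=X^3-1$ these relations express the $t_3$ move.

L.~Funar \cite{Fun}, and then P.~Bellingeri and L.~Funar \cite{BF}, looked for
Markov traces on this tower which satisfy one further relation. Their idea is
to let the candidate functional be ambiguous, to collect the ambiguities in an
ideal of obstructions, and to take values in the quotient by that ideal. Their
algebras and traces were examined further by M.~Cabanes and I.~Marin \cite{CM},
who pointed out the special role of characteristic $2$, and by S.~Orevkov
\cite{Or}. Our construction resembles that of \cite{BF}, but uses none of its statements.

Our candidate is the function
\[
\beta\longmapsto a^{e(\beta)}P(\hat\beta)(a,1)\in\F_2[a^{\pm1}],
\]
where $e(\beta)$ is the exponent sum of the braid $\beta$. It is a Markov trace
on the tower $H(X^3-1,n)$ in characteristic $2$. Our further relation is the
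$\tb_4$ move. The obstructions coming from all links generate the ideal
$(a^2-1)$, and modulo this ideal the trace only records whether $d=0$. The new
point is that the moves preserve $d$, so one may compute a separate obstruction
ideal on each set $\{d\ge j\}$. For $j=3$ it is $(a^2-1)^3$, and the trace
survives in the quotient.

\subsection{Outline of the proof}

In section 2 we show that the error made by a $\tb_4$ move on $L$ is a multiple
of $(a^2-1)P(L_\infty)$, and that $d(L_\infty)\ge d(L)-1$. In section 3 we bound
these errors, the main step being that $d\ge2$ implies $\nu\ge2$. In section 4
we find $d(\Lambda)=3$ and $\nu(\Lambda)=2$, whereas the trivial link with
$d=3$ has $\nu=3$. The theorems are deduced in section 5. All computations are
done by hand.

\section{Markov traces and colorings}

\subsection{The setting}

We treat all pairs of moves together. Fix $m\ge3$, $k\ge2$ and a prime $p$
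dividing $k$. Let $K$ be an algebraic closure of $\F_p$. Suppose that
$q\in K^\times$ is given such that $\xi=q^2$ satisfies
\begin{equation}\label{hyp}
\xi\neq\pm1,\qquad(-\xi)^m=1 .
\end{equation}
Links related by $t_m$ and $\tb_{2k}$ moves are called \emph{equivalent}.

\begin{definition}
Set $\Pb(L)=P(L)(a,q-q^{-1})\in K[a^{\pm1}]$. Let $\nu(L)$ be the largest $j$
such that $(a^2-1)^j$ divides $\Pb(L)$, with $\nu(L)=\infty$ if $\Pb(L)=0$.
\end{definition}

The \emph{main case} is $m=3$, $k=p=2$, with $\xi$ of order $3$. Then
$q-q^{-1}=1$, and $\nu$ is the number defined in the introduction.

If $L$ has $c$ components, the skein relation gives
\begin{equation}\label{parity}
P(L)\in(az)^{c-1}\,\Z[a^{\pm2},z^{\pm2}].
\end{equation}
So, up to a power of $a$, the polynomial $\Pb(L)$ is a Laurent polynomial in
$s=a^2$, and $\nu(L)$ is the multiplicity of its root $s=1$. Since $P$ is
multiplicative under connected sum, we have
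\begin{equation}\label{nuadd}
\nu(L\#L')=\nu(L)+\nu(L'),\qquad \nu(L\sqcup O)=\nu(L)+1 .
\end{equation}
We write $\doteq$ for equality up to a nonzero constant times a power of $a$.

\subsection{The effect of the moves on the trace}

We choose the sense of twisting so that the crossings inserted in $L_j$ and
$\bar L_{2j}$ are positive for $j>0$. This loses nothing, because inserting
twists of the other sense is the inverse move.

\begin{lemma}\label{moves}
We have $\Pb(L_m)\doteq\Pb(L_0)$ and
\[
\Pb(\bar L_{2k})-a^{-2k}\,\Pb(\bar L_0)\ \in\
(a^2-1)\,\Pb(L_\infty)\,K[a^{\pm1}].
\]
\end{lemma}

\begin{proof}
The elements $u_j=a^j\Pb(L_j)$ satisfy $u_{j+2}=(q-q^{-1})u_{j+1}+u_j$. The
characteristic roots are $q$ and $-q^{-1}$. By \eqref{hyp} they are distinct and
have the same $m$-th power. Hence $u_m=q^mu_0$.

Smoothing a crossing in an antiparallel twist gives $L_\infty$. Therefore
$aP(\bar L_{2j+2})-a^{-1}P(\bar L_{2j})=zP(L_\infty)$, and by iteration
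\[
P(\bar L_{2k})=a^{-2k}P(\bar L_0)
+za^{-1}\bigl(1+a^{-2}+\dots+a^{-2(k-1)}\bigr)P(L_\infty).
\]
At $a^2=1$ the sum in brackets equals $k$, which is zero in $K$.
\end{proof}

\subsection{The nullity}

A \emph{coloring} of a diagram assigns an element of $K$ to each arc, subject
to one condition at each crossing. If the overpass has color $y$, and the
underpassing arcs on its right and left have colors $x$ and $x'$, then
$x'-y=\xi(x-y)$. Colorings form a vector space which contains the constants.

\begin{definition}
The \emph{nullity} $d(L)$ is the dimension of the space of colorings, minus one.
\end{definition}

We recall two standard descriptions of this number. First, colorings
correspond to the homomorphisms from the link group to the affine group of $K$
which send the oriented meridians to dilations of ratio $\xi$. The color of an
arc is the center of its dilation.

Second, let $S$ be a Seifert matrix of a connected Seifert surface. It gives a
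presentation of the Alexander module \cite{Lic}, and $d(L)$ is the corank of
$\xi S-S^T$ over $K$. In the main case, the cokernel of this matrix over
$\F_4=\F_2[\xi]$ is $H_1(\Sigma_3(L);\F_2)$. So our notation agrees with
\eqref{LM}.

\begin{lemma}\label{null}
\begin{enumerate}
\item Equivalent links have the same nullity.
\item $d(L_\infty)\ge d(\bar L_0)-1$.
\item $d(L\#L')\ge d(L)+d(L')$ and $d(L\sqcup O)=d(L)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A crossing of two parallel strands transforms the pair of colors by the map
$(x,y)\mapsto(y,\,\xi x+(1-\xi)y)$ or by its inverse. The eigenvalues of this
map are $1$ and $-\xi$. They are distinct, so its $m$-th power is the identity.

A full twist of two antiparallel strands transforms $(x,y)$ into $(x',y')$,
where
\[
x'-y=\xi^{\varepsilon}(x-y),\qquad y'-x'=\xi^{-\varepsilon}(y-x')
\]
for some $\varepsilon=\pm1$. Thus it adds $(\xi^\varepsilon-1)(x-y)$ to both
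colors and preserves their difference. Its $k$-th power is the identity since
$p\mid k$. In both cases the colorings before and after the move correspond
bijectively.

(2) The colorings of $\bar L_0$ which agree on the two strands form a subspace
of codimension at most one. Each of them is also a coloring of $L_\infty$.

(3) Colorings of $L$ and $L'$ which agree on the two arcs used for the sum give
a coloring of $L\#L'$. The last equality is clear.
\end{proof}

\section{Obstructions}

\subsection{The obstruction ideals}

\begin{definition}
For $j\ge0$ set $\mu(j)=\min\{\nu(L)\ :\ d(L)\ge j\}$.
\end{definition}

The function $\mu$ is nondecreasing. The trivial link with $j+1$ components
has $d=\nu=j$, so $0\le\mu(j)\le j$.

\begin{proposition}\label{obs}
Let $j\ge1$ and $d(L)\ge j$. If $L'$ is equivalent to $L$, then there is a unit
$u$ of $K[a^{\pm1}]$ such that
\[
\Pb(L')\equiv u\,\Pb(L)\pmod{(a^2-1)^{\mu(j-1)+1}} .
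\]
In particular $\min(\nu,\,\mu(j-1)+1)$ is constant on the equivalence class of
$L$.
\end{proposition}

\begin{proof}
By Lemma \ref{null}(1), all links in the class have nullity at least $j$. So it
is enough to consider a single move. For a $t_m$ move, use the first assertion
of Lemma \ref{moves}. For a $\tb_{2k}$ move, Lemma \ref{null}(2) gives
$d(L_\infty)\ge j-1$, whence $\nu(L_\infty)\ge\mu(j-1)$. Now use the second
assertion of Lemma \ref{moves}.
\end{proof}

Notice that $L_\infty$ need not be equivalent to $L$ or to a trivial link. Only
its nullity matters.

\subsection{A criterion for irreducible classes}

\begin{proposition}\label{crit}
Suppose that some link $M$ satisfies $\nu(M)<d(M)$. Then infinitely many
equivalence classes contain neither a trivial link nor a link of the form
$L\sqcup O$.
\end{proposition}

\begin{proof}
Apply \eqref{nuadd} and Lemma \ref{null}(3) to a connected sum of $h$ copies of
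$M$. This gives $\mu(h\,d(M))\le h\,\nu(M)$. Since $\mu$ is nondecreasing and
integer valued, at least $h$ of the integers $j\in[1,h\,d(M)]$ satisfy
$\mu(j)=\mu(j-1)$. As $h$ is arbitrary, there are infinitely many such $j$.

Fix one of them, and choose a link $J$ with $d(J)\ge j$ and
$\nu(J)=\mu(j)=\mu(j-1)$. By Proposition \ref{obs}, every link equivalent to
$J$ has $\nu=\mu(j-1)$. If $L\sqcup O$ were such a link, we would have
$d(L)\ge j-1$ and therefore
\[
\nu(L\sqcup O)=\nu(L)+1\ge\mu(j-1)+1,
\]
a contradiction. The class of $J$ does not contain the unknot either, because
$d(J)\ge1$. Finally, the classes obtained in this way have unbounded nullity, so
there are infinitely many of them.
\end{proof}

\subsection{The obstruction ideal in the main case}

\begin{proposition}\label{two}
In the main case, $d(L)\ge2$ implies $\nu(L)\ge2$. Thus $\mu(2)=2$.
\end{proposition}

\begin{proof}
We lift to characteristic zero by taking $z=i$. By \eqref{parity},
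\[
P(L)(a,i)=(ai)^{c-1}f(a^2),\qquad f(s)=\sum_jf_js^j\in\Z[s^{\pm1}].
\]
Since $i^2\equiv1 \pmod 2$, the number $\nu(L)$ is the multiplicity of the root
$s=1$ of $f$ modulo $2$. We evaluate $f$ at two points.

By \eqref{LM}, $f(-1)=\pm2^{d(L)}$ is divisible by $4$.

At $a=1$ the HOMFLY polynomial becomes the Conway polynomial. Write
$i=e^{i\pi/6}-e^{-i\pi/6}$ and $\zeta=e^{i\pi/3}$. Then $f(1)$ equals
$\det(\zeta S-S^T)$ up to a root of unity. In $\Z[\zeta]$ the element $2$ is
prime, the residue field is $\F_4$, and $\zeta$ reduces to an element of order
$3$. So the matrix $\zeta S-S^T$ has corank $d(L)$ modulo $2$, and its
determinant is divisible by $2^{d(L)}$. Hence the integer $f(1)$ is divisible
by $4$.

It follows that $f(1)-f(-1)=2\sum_{j\text{ odd}}f_j$ is divisible by $4$.
Therefore $f'(1)=\sum_jjf_j$ is even. As $f(1)$ is also even, $s=1$ is a
multiple root of $f$ modulo $2$.
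\end{proof}

\section{The computation of traces}

\subsection{The test links}

Let $\Lambda(r,n)$ be the closure of $n$ full twists on $r+1$ strands, with the
last component reversed. In particular $\Lambda=\Lambda(3,3)$.

\begin{lemma}\label{dtest}
If $r\in\{2,3\}$ and $\xi^n=1$, then $d(\Lambda(r,n))=r$.
\end{lemma}

\begin{proof}
A full twist acts on the fundamental group of the punctured disk as conjugation
by the boundary loop $w$. So the link group is generated by $r+1$ meridians,
subject to the relations saying that $w^n$ commutes with each of them. The loop
$w$ is a product of $r$ oriented meridians and the inverse of one more.

Color the $r+1$ strands arbitrarily. Then $w$ is sent to an affine map with
linear part $\xi^{r-1}$, which differs from $1$ by \eqref{hyp}. This map is a
dilation about some point, so its $n$-th power is the identity. Hence every
choice of $r+1$ colors extends to a unique coloring.
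\end{proof}

\subsection{A formula for the HOMFLY polynomial}

In this subsection $q$ is an indeterminate, $z=q-q^{-1}$, $\xi=q^2$ and
$[j]=(q^j-q^{-j})/z$. For a partition $\lambda$, let $f^\lambda$ be the number
of standard tableaux of shape $\lambda$. Let $c(\lambda)$ be the sum of the
contents $c(x)$ of its boxes, and let $h(x)$ denote hook length. Put
\[
D_\lambda=\prod_{x\in\lambda}\frac{aq^{c(x)}-a^{-1}q^{-c(x)}}{z\,[h(x)]}.
\]
We write $\rho\nearrow\lambda$ if $\rho$ is obtained by removing one box from
$\lambda$. We will use the identities
\begin{equation}\label{dims}
\sum_{\lambda\vdash r}f^\lambda D_\lambda=\delta^r,\qquad
\sum_{\lambda\vdash r}f^\lambda\sum_{\rho\nearrow\lambda}D_\rho=r\,\delta^{r-1},
\qquad D_{(2,1)}=\frac{\delta(\delta^2-1)}{[3]} .
\end{equation}
The second follows from the first and from
$\sum_{\lambda:\,\rho\nearrow\lambda}f^\lambda=rf^\rho$.

\begin{lemma}\label{formula}
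Up to a power of $a$, the polynomial $\delta\,P(\Lambda(r,n))$ is equal to
\begin{equation}\label{sum}
\sum_{\lambda\vdash r}f^\lambda\Bigl(\xi^{nc(\lambda)}
\Bigl(\delta D_\lambda-\sum_{\rho\nearrow\lambda}D_\rho\Bigr)
+a^{-2n}\sum_{\rho\nearrow\lambda}\xi^{nc(\rho)}D_\rho\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
This is the usual computation for torus links (compare \cite{RJ}). Take $N>r$
and $a=q^N$, and let $V$ be the vector representation of
$U_q(\mathfrak{gl}_N)$. The Reshetikhin--Turaev invariant of a blackboard framed
diagram colored by $V$ is $a^{\rm writhe}\,\delta P$ \cite{Tur,RT}. For
$\Lambda(r,n)$ it is the quantum trace of the $n$-th power of the full twist on
$V^{\otimes r}\otimes V^*$.

The full twist acts on an irreducible summand $Y$ by the scalar
$\theta_Y/a^{r+1}$. Here the ribbon twist of the module with highest weight
$(y_1,\dots,y_N)$ is
\[
\theta_Y=q^{\sum_jy_j(y_j+N+1-2j)} .
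\]
We have the decompositions
\[
V^{\otimes r}=\bigoplus_{\lambda\vdash r}V_\lambda^{\oplus f^\lambda},\qquad
V_\lambda\otimes V^*=V'_\lambda\oplus\bigoplus_{\rho\nearrow\lambda}V_\rho ,
\]
where $V'_\lambda$ has highest weight $(\lambda,0,\dots,0,-1)$. The twists of
$V'_\lambda$ and $V_\rho$ are $a^{r+1}\xi^{c(\lambda)}$ and
$a^{r-1}\xi^{c(\rho)}$. Their quantum dimensions are
$\delta D_\lambda-\sum_{\rho\nearrow\lambda}D_\rho$ and $D_\rho$. This gives
\eqref{sum} at $a=q^N$ for all $N>r$, and hence identically in $a$.
\end{proof}

Both sides of this identity lie in
$\Z[a^{\pm1},q^{\pm1},z^{-1},[2]^{-1},\dots,[r]^{-1}]$. It can therefore be
specialized to any field in which $z,[2],\dots,[r]$ are nonzero.

\subsection{The specializations}

\begin{proposition}\label{value}
We have $P(\Lambda)(a,i)\doteq(a^2-1)(a^8+a^6+a^4+3)$, where the constant is a
power of $i$. In the main case, $\nu(\Lambda)=2$.
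\end{proposition}

\begin{proof}
Take $r=n=3$ and $q=e^{i\pi/6}$ in \eqref{sum}. Then $z=i$, $[2]=\sqrt3$,
$[3]=2$ and $\xi^3=-1$. The partitions $(3)$, $(2,1)$, $(1,1,1)$ have
$f^\lambda=1,2,1$ and $\xi^{3c(\lambda)}=-1,1,-1$. Both partitions $\rho$ of $2$
have $\xi^{3c(\rho)}=-1$. By \eqref{dims}, the three parts of \eqref{sum} are
\begin{align*}
\delta\sum_\lambda f^\lambda\xi^{3c(\lambda)}D_\lambda
&=\delta\,(4D_{(2,1)}-\delta^3)=\delta^4-2\delta^2,\\
-\sum_\lambda f^\lambda\xi^{3c(\lambda)}\sum_{\rho\nearrow\lambda}D_\rho
&=-(2-1)(D_{(2)}+D_{(1,1)})=-\delta^2,\\
a^{-6}\sum_\lambda f^\lambda\sum_{\rho\nearrow\lambda}\xi^{3c(\rho)}D_\rho
&=-3a^{-6}\delta^2 .
\end{align*}
Since $\delta=-i(a-a^{-1})$, we obtain, up to a power of $a$,
\begin{equation}\label{PL}
P(\Lambda)(a,i)=\delta\,(\delta^2-3-3a^{-6})
=-a^{-6}\,\delta\,(a^8+a^6+a^4+3).
\end{equation}
Modulo $2$, with $s=a^2$, this gives
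\[
\Pb(\Lambda)\doteq(s+1)(s^4+s^3+s^2+1)=(s+1)^2(s^3+s+1).
\]
The last factor does not vanish at $s=1$.
\end{proof}

\begin{remark}
Formula \eqref{PL} can be checked at three points. At $a=q$ it gives $1$, as it
must for $\mathfrak{gl}_1$. At $a=q^3=i$ it gives $8$, in agreement with
\eqref{LM} and Lemma \ref{dtest}. At $a=q^2$ it gives $-3\sqrt3$. This has the
same modulus as the value for the trivial $4$-component link, to which the
underlying unoriented link is related by $3$-moves.
\end{remark}

The next statement is needed only for Theorem \ref{pairs}. We return to the
setting of section 2.

\begin{proposition}\label{other}
Let $n$ be the order of $\xi$ in $K^\times$. If $p$ is odd, then
$\nu(\Lambda(2,n))=1$. If $p=2$ and $n\neq3$, then $\nu(\Lambda(3,n))=2$.
\end{proposition}

\begin{proof}
Put $r=2$ in the first case and $r=3$ in the second. By \eqref{hyp}, $z$ and
$[2]$ are nonzero in $K$. In the second case $[3]=\xi+1+\xi^{-1}$ is nonzero
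too. Since $\xi^n=1$, formulas \eqref{sum} and \eqref{dims} give
\[
\Pb(\Lambda(r,n))\doteq\delta^{r-2}\bigl(\delta^2+r(a^{-2n}-1)\bigr).
\]
Neither $r$ nor $n$ is divisible by $p$. So the factor in brackets has a simple
root at $s=1$.
\end{proof}

\section{The invariant and the counterexamples}

\subsection{Proof of Theorem \ref{main}}

We are in the main case. The condition $d\ge3$ is preserved by the moves, by
Lemma \ref{null}. Propositions \ref{obs} and \ref{two}, with $j=3$, show that
$\min(\nu,3)$ is preserved on links satisfying this condition. Hence $\kappa$ is
an invariant.

A trivial link has $\nu=d$, so $\kappa$ vanishes on it. On the other hand,
$d(\Lambda)=3$ by Lemma \ref{dtest} and $\nu(\Lambda)=2$ by Proposition
\ref{value}. Thus $\kappa(\Lambda)=1$.\qed

\begin{remark}
There is a counterexample with $24$ crossings. Write
$(\sigma_1\sigma_2\sigma_3)^4$ as the product of the commuting braids
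$(\sigma_1\sigma_2)^3$ and $\gamma=\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_3$.
The group $B_3/(\sigma_1^3)\cong SL_2(\F_3)$ has a center of order $2$, so
$(\sigma_1\sigma_2)^6$ can be removed by $t_3$ moves. Therefore $\Lambda$ is
equivalent to the closure of $(\sigma_1\sigma_2)^3\gamma^3$ with the last
component reversed.
\end{remark}

\subsection{Proof of Theorem \ref{inf}}

Since $\nu(\Lambda)<d(\Lambda)$, the first assertion follows from Proposition
\ref{crit}. For the second, take a link with at least two components. By an
isotopy, place arcs of two different components side by side with parallel
orientations. A $t_3$ move on these arcs merges the two components. Repeating
this, we reach a knot.\qed

\medskip

In particular, Conjecture \ref{conj} also fails for knots.

\subsection{Proof of Corollary \ref{skein}}

Specialize $b_3=c_2=1$ and $b_0=c_0=-1$, and send the other parameters to $0$.
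Then $\mathcal S$ becomes the free abelian group on the $t_3,\tb_4$-equivalence
classes. Suppose that $\mathcal S$ is finitely generated in the stated sense.
Then it is spanned by finitely many links $M_1,\dots,M_h$ together with their
split unions with trivial links. So every class contains one of the $M_j$ or a
link of the form $L\sqcup O$. This contradicts Theorem \ref{inf}.\qed

\subsection{Proof of Theorem \ref{pairs}}

A crossing change can be realized by a $t_2$ move, by two $t_1$ moves, or by a
$\tb_2$ move. This proves sufficiency.

Now let $m\ge3$ and $k\ge2$. Choose a prime $p\mid k$ and write $m=p^em'$ with
$p\nmid m'$. There are three cases.

\begin{enumerate}
\item Suppose that $m'\ge3$. Choose $q\in K$ such that $-\xi=-q^2$ has order
$m'$. Then \eqref{hyp} holds. Let $n$ be the order of $\xi$. By Lemma
\ref{dtest} and Propositions \ref{value} and \ref{other}, the link
$\Lambda(2,n)$ for odd $p$, or $\Lambda(3,n)$ for $p=2$, satisfies $\nu<d$.
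Proposition \ref{crit} applies.

\item Suppose that $m'\le2$ and $m$ is even. Since $m\ge3$, we have $2p\mid m$.
Both moves then preserve the number of components and the linking numbers
modulo $p$. So the Hopf link is not equivalent to a trivial link.

\item Otherwise $p$ is odd and $m=p^e$ with $e\ge1$. After forgetting
orientations, both moves are compositions of $p$-moves. For every odd prime $p$
there is a link which cannot be reduced to a trivial link by $p$-moves; this is
proved in \cite{DP1} for $p=3$ and in \cite{DP2} for $p\ge5$.\qed
\end{enumerate}

\section{Appendix}

The table lists some values in the main case. The third column gives
$P(L)(a,i)$ up to a unit, with $s=a^2$.

\[
\begin{array}{|l|c|l|c|c|}
\hline
L & d & P(L)(a,i) & \nu & \kappa\\
\hline
\text{unknot} & 0 & 1 & 0 & 0\\
\text{trefoil} & 1 & s-1 & 1 & 0\\
\text{figure-eight knot} & 1 & s^2+1 & 2 & 0\\
\text{trivial link, 3 components} & 2 & (s-1)^2 & 2 & 0\\
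\text{trivial link, 4 components} & 3 & (s-1)^3 & 3 & 0\\
\Lambda & 3 & (s-1)(s^4+s^3+s^2+3) & 2 & 1\\
\hline
\end{array}
\]

\end{document}
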